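\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\JC}{\mathcal{J}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\BZero}{\mathbf{0}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\linh}{span}

\title{On The Sparsity Of Integer Vertices In $\Delta$-Modular Problems:\\
A Short Self-Contained Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an integer matrix with $n+m$ rows, $n$ columns and rank $n$, and let
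$v$ be a vertex of the integer hull of $\{x\colon Ax\le b\}$. Gribanov,
Shumilov, Malyshev and Pardalos showed that $b-Av$ has at most
$m+\log_2\sqrt{\det(A^\top A)}$ non-zero components. They also gave an explicit
bound of order $m+\log\Delta$, where $\Delta$ is the largest absolute value of
an $n\times n$ minor of $A$. Their proof rests on Minkowski's second theorem and
on Vaaler's cube slicing theorem.

In this paper, we prove both bounds from scratch, the second one with smaller
constants. All the geometry is contained in one short induction: no
$d$-dimensional affine slice of a cube has a larger share of its volume near the
origin than the $d$-dimensional cube has. The induction takes its starting idea
from an argument of Rogers and Karasev, but needs none of the flags, orthoschemes
and contraction maps of that argument. The rest is a packing argument and the
Cauchy--Binet formula.
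\end{abstract}

\section{Introduction}

\subsection{Basic Definitions And Notations}

For a matrix $A$, we write $A_{\IC}$ for the sub-matrix formed by the rows with
indices in $\IC$. The size of the support of a vector $x$ is $\|x\|_0$. For an
integer matrix $A$ of rank $n$, let $\Delta(A)$ be the largest absolute value of
its $n\times n$ minors. If the columns of $A$ are independent, they generate a
lattice $\Lambda(A)$ with $\det\Lambda(A)=\sqrt{\det(A^\top A)}$. We put
$$
\PC_I(A,b)=\conv\{x\in\ZZ^n\colon Ax\le b\}.
$$

The volume of a polytope is measured in its affine hull, and a point has
volume~$1$.

\begin{definition}
Let $C_N=[-1,1]^N$, with $C_0=\{0\}$. A \emph{slice} of $C_N$ is a non-empty
intersection of $C_N$ with an affine subspace of $\RR^N$. For a polytope $F$ and
$t\in\RR$, we put
$$
p(F,t)=\frac{\vol\{x\in F\colon \|x\|_2^2\le t\}}{\vol F},
$$
where both volumes are taken in the affine hull of $F$.
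\end{definition}

\subsection{The Hermite Normal Form And Normalized Systems}

We use the Hermite normal form in the following weak form
\cite[Chapter~4]{Schrijver}. If an integer matrix $M$ has independent rows, then
$MQ=(H\ \BZero)$ for a unimodular matrix $Q$ and a non-singular square integer
matrix $H$.

\begin{definition}
Let $\BC=\{1,\dots,n\}$. A system $Ax\le b$ with integer data and $n$ variables
is \emph{normalized} if $A_{\BC}$ is lower triangular and, for some
$q\in\{0,\dots,n\}$,
\begin{itemize}
\item its first $q$ inequalities are $x_1\le 0,\ \dots,\ x_q\le 0$;
\item $A_{ii}\ge2$ for $q<i\le n$.
\end{itemize}
\end{definition}

The normalization of \cite[Subsection~1.4]{GSMP} has these properties, together
with others that we do not need.

\subsection{The Problem Under Consideration And Motivation Of This Paper}

Let $A\in\ZZ^{(n+m)\times n}$ have rank $n$, let $b\in\ZZ^{n+m}$, and let
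$\Delta=\Delta(A)$. An integer linear program in the canonical form asks to
maximize a linear function subject to
\begin{equation}\label{CF}\tag{ILP-CF}
Ax\le b,\qquad x\in\ZZ^n.
\end{equation}
A vertex of the linear relaxation has at most $m$ non-zero slacks. How many can a
vertex $v$ of $\PC_I(A,b)$ have?

The answer is given by the sparsity theorem of Gribanov, Shumilov, Malyshev and
Pardalos \cite[Theorem~2]{GSMP}. We regard it as the main theorem of that paper:
it heads their list of results, and their proximity bounds for \ref{CF} and their
bounds on the number of integer vertices are derived from it. It states that
$u=b-Av$ satisfies
\begin{gather}
\|u\|_0\le m+\log_2\det\Lambda(A),\label{old1}\\
\|u\|_0\le c\cdot m+\log_2\Delta+\frac m2\cdot
\log_2\Bigl(\log_2\sqrt{2e}+\frac{\log_2\Delta}{m}\Bigr),\label{old2}
\end{gather}
where $c=\frac12+\log_2\sqrt{2e^2/(e-\log_2e)}\approx2.267$. For a normalized
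system, it also states that
\begin{equation}\label{old3}
\|v\|_0\le\|u\|_0+\log_2|\det A_{\BC}|.
\end{equation}

For problems in the standard form, the analogue of \eqref{old1} is due to Aliev,
De Loera, Eisenbrand, Oertel and Weismantel \cite{ADEOW}, following \cite{ADOO}.
They observe that a large support forces a lattice vector with entries in
$\{-1,0,1\}$, along which one can move in both directions. They obtain this
vector from the Bombieri--Vaaler form of Siegel's lemma \cite{BV}. The proof in
\cite{GSMP} uses the two ingredients of that lemma directly. These are
Minkowski's second theorem and Vaaler's theorem \cite{Vaaler}, which says that a
$k$-dimensional central slice of $C_N$ has volume at least $2^k$.

Both proofs thus leave the real difficulty inside a citation. Vaaler proved his
theorem by means of log-concave measures and the peakedness order, and a
topological proof is given in \cite{AHK}. The simplest proof known to us was
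extracted by Karasev \cite{Karasev} from work of Rogers \cite{Rogers} on sphere
packings. It has three stages.
\begin{enumerate}
\item The slice is triangulated along complete flags of faces, using the point of
each face that is nearest to the origin.
\item Each simplex is moved onto an orthoscheme, one vertex at a time, and each
move is shown not to increase any norm.
\item A second map, whose contraction property is a separate lemma, takes this
orthoscheme to an orthoscheme of the cube.
\end{enumerate}
Our aim is a complete proof of \eqref{old1}--\eqref{old3} that is shorter and
more direct than this route.

\section{Description Of The Results And Related Papers}

\subsection{Results Of This Paper}

\begin{enumerate}
\item We replace the three stages above by a single induction on the dimension
(Lemma~\ref{slice_lm}). The point is to prove a statement about \emph{all affine}
slices, at all radii. A facet of a slice is again a slice, of a smaller cube, so
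one subdivision into pyramids completes the induction. The only estimate is that
$\|x+y\|_2\ge\|y\|_2$ when $x^\top y\ge0$, and no integral has to be evaluated.

\item We obtain \eqref{old1} and \eqref{old2} from one inequality between minors
(Theorem~\ref{main_th}). Successive minima do not appear. The analysis of an
implicit logarithmic inequality in \cite[Lemma~6]{GSMP} is replaced by two
substitutions into the binomial formula. This gives a bound slightly stronger
than \eqref{old2}.

\item We deduce the sparsity bounds of \cite{GSMP} for the standard form with a
group constraint (Corollary~\ref{SF_cor}).
\end{enumerate}

No result of \cite{GSMP} and no theorem on cube sections or on short lattice
vectors is assumed. We use only the Hermite normal form, the Cauchy--Binet
formula and basic facts about facets of polytopes. Corollary~\ref{SF_cor} also
uses Jacobi's formula for the minors of an inverse matrix.

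\subsection{Other Related Papers}

The closest work is \cite{Rogers,Karasev}. Two ideas in Lemma~\ref{slice_lm} come
from there: to take the nearest point as an apex, and to compare bodies by the
share of their volume in a ball. Our contribution is the inductive statement that
makes the rest of their construction unnecessary. Their argument covers a wider
class of polytopes, and Zwierzy\'nski \cite{Zw} has recently extended it to
surface area.

The statement of Lemma~\ref{lattice_lm} is known: it follows from \cite{Vaaler}
and Minkowski's first theorem, as in \cite{BV}. The packing step in its proof is
the classical one of Minkowski and Blichfeldt. The exchange argument in
Theorem~\ref{main_th} is that of \cite{ES,ADEOW}. The elimination of tight rows
and the use of the Cauchy--Binet formula follow \cite{GSMP}.

Counting arguments \cite{ES,BJK} give sparsity bounds in terms of the entries of
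the matrix, but they do not give \eqref{old1}. Kuhlmann and Weismantel \cite{KW}
prove the bound $m+\Delta-1$ in the standard form, which is better for small
$\Delta$. Aliev, Averkov, Jones and Oertel \cite{AAJO} use the geometry of numbers
to refine the standard-form version of \eqref{old1} to a bound on products of
coordinates.

\section{Sparsity Bounds}

\subsection{Slices Of The Cube And Integer Lattices}

The proof of the theorem needs two lemmas.

\begin{lemma}\label{slice_lm}
If $F$ is a $d$-dimensional slice of $C_N$, then $p(F,t)\le p(C_d,t)$ for all
$t\in\RR$.
\end{lemma}

\begin{proof}
We use induction on $d$, for all $N$ and $t$ at once. For $d=0$, the right side
is $1$ if $t\ge0$, and both sides vanish if $t<0$.

Let $d\ge1$, and let $a$ be the point of $F$ nearest to the origin. By convexity,
$a^\top y\ge a^\top a\ge0$ for every $y\in F$. Hence
\begin{equation}\label{apex}
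\|(1-r)a+ry\|_2^2\ \ge\ r^2\|y\|_2^2\qquad\text{for } y\in F,\ 0\le r\le 1.
\end{equation}

Cut $F$ into the pyramids $T=\conv(\{a\}\cup G)$, where $G$ runs over the facets
of $F$ that do not contain $a$. Each facet $G$ is the intersection of $F$ with a
hyperplane $x_i=1$ or $x_i=-1$. Deleting the $i$-th coordinate, $y\mapsto y'$,
therefore maps $G$ isometrically onto a $(d-1)$-dimensional slice $G'$ of
$C_{N-1}$, and $\|y\|_2^2=1+\|y'\|_2^2$.

The pyramid $T$ consists of the parallel layers $(1-r)a+rG$, whose volumes are
proportional to $r^{d-1}$. By \eqref{apex}, the point $(1-r)a+ry$ of such a layer
can have squared norm at most $t$ only if $\|y'\|_2^2\le t/r^2-1$. So Fubini's
theorem and the induction hypothesis give
\begin{equation}\label{pyramid}
p(T,t)\ \le\ \int_0^1 d\,r^{d-1}\,p\Bigl(G',\frac t{r^2}-1\Bigr)\,\mathrm{d}r
\ \le\ \int_0^1 d\,r^{d-1}\,p\Bigl(C_{d-1},\frac t{r^2}-1\Bigr)\,\mathrm{d}r .
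\end{equation}
Since $p(F,t)$ is a weighted average of the numbers $p(T,t)$, it is also at most
the last integral.

Finally, apply the same steps to $F=C_d$. Then $a=0$ and $G'=C_{d-1}$, so
\eqref{apex} and \eqref{pyramid} are equalities. Thus the last integral equals
$p(C_d,t)$.
\end{proof}

\begin{lemma}\label{lattice_lm}
Let $k\ge1$ and let $B\in\ZZ^{s\times k}$ have rank $k$. If $\|Bz\|_\infty\ge2$
for all non-zero $z\in\ZZ^k$, then $\det(B^\top B)\ge4^k$.
\end{lemma}

\begin{proof}
Let $K=C_s\cap\linh(B)$. Each of $K$ and $C_k$ contains the Euclidean unit ball
of its $k$-dimensional linear hull. If $\omega$ is the volume of this ball, then
Lemma~\ref{slice_lm} with $t=1$ reads $\omega/\vol K\le\omega/2^k$. Hence
$\vol K\ge2^k$.

The set $K^\circ=(-1,1)^s\cap\linh(B)$ has the same volume as $K$. Any two of its
points differ by less than $2$ in every coordinate, so distinct points are
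incongruent modulo $\Lambda(B)$. Reduction modulo $\Lambda(B)$ is therefore an
injective piecewise translation of $K^\circ$ into the parallelepiped
$B\,[0,1)^k$. Comparing volumes, we get $2^k\le\sqrt{\det(B^\top B)}$.
\end{proof}

\subsection{Sparsity Bounds For The Canonical And Standard Forms}

We now turn to the main result.

\begin{theorem}\label{main_th}
Let $A\in\ZZ^{(n+m)\times n}$ have rank $n$, let $b\in\ZZ^{n+m}$, and let
$\Delta=\Delta(A)$. Let $v$ be a vertex of $\PC_I(A,b)$ and $u=b-Av$. Then:
\begin{enumerate}
\item $\|u\|_0\le m+\log_2\det\Lambda(A)$;
\item if $m\ge1$, then, with $c_0=1+\log_2\sqrt{2e}<2.23$,
$$
\|u\|_0\le c_0\cdot m+\log_2\Delta+\frac m2\cdot
\log_2\Bigl(1+\frac{\log_2\Delta}{m}\Bigr);
$$
\item if the system is normalized, then
$\|v\|_0\le\|u\|_0+\log_2|\det A_{\BC}|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\SC$ be the support of $u$, let $\ZC$ be its complement, and put $s=|\SC|$.
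Statements 1 and 2 are trivial for $s\le m$, so in proving them we assume $s>m$.

Let $\JC\subseteq\ZC$ index a basis of the row space of $A_{\ZC}$, and put
$k=n-|\JC|$. Since $|\JC|\le n+m-s$, we have $k\ge s-m\ge1$. Choose a unimodular
$Q$ such that
$$
\begin{pmatrix}A_{\JC}\\ A_{\SC}\end{pmatrix}Q=
\begin{pmatrix}H&\BZero\\ *&B\end{pmatrix},
$$
where $H$ is square and non-singular, and $B\in\ZZ^{s\times k}$ has its rows
indexed by $\SC$. (If $\JC=\emptyset$, read $\det H=1$.) The displayed matrix has
rank $n$, so $B$ has rank $k$. In particular, $k\le s$.

For a non-zero $z\in\ZZ^k$, the non-zero integer vector $h=Q\binom{\BZero}{z}$
satisfies $A_{\ZC}h=\BZero$ and $A_{\SC}h=Bz$. All slacks in $\SC$ are at least
$1$. So, if $\|Bz\|_\infty\le1$, then both $v+h$ and $v-h$ are feasible, which is
impossible for a vertex. Hence Lemma~\ref{lattice_lm} applies to $B$.

For every $\IC\subseteq\SC$ with $|\IC|=k$, the block form gives
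$|\det A_{\JC\cup\IC}|=|\det H|\cdot|\det B_{\IC}|\ge|\det B_{\IC}|$. By the
Cauchy--Binet formula,
\begin{equation}\label{key}
4^{s-m}\ \le\ 4^k\ \le\ \det(B^\top B)\ =\ \sum_{\IC}(\det B_{\IC})^2
\ \le\ \sum_{\IC}(\det A_{\JC\cup\IC})^2 .
\end{equation}

\emph{Statement 1.} The last sum in \eqref{key} is a part of the Cauchy--Binet
expansion of $\det(A^\top A)$. Hence $2^{s-m}\le\det\Lambda(A)$.

\emph{Statement 2.} The same sum has $\binom sk$ terms, each at most $\Delta^2$.
Since $0\le s-k\le m$, for $0<x\le1$ we have
$\binom sk x^m\le\binom s{s-k}x^{s-k}\le(1+x)^s$. Therefore
\begin{equation}\label{family}
4^{s-m}\le\Delta^2\cdot x^{-m}\cdot(1+x)^s\qquad\text{for all } 0<x\le1.
\end{equation}
The choice $x=1$ gives $s\le\sigma$, where $\sigma=2m+2\log_2\Delta$. Now choose
$x=m/\sigma$. Then $(1+x)^s\le e^{x\sigma}=e^m$, and \eqref{family} gives
$$
s\ \le\ m+\log_2\Delta+\frac m2\cdot\log_2\frac{e\sigma}{m}.
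$$
This is the claimed bound, because $e\sigma/m=2e\cdot(1+\frac1m\log_2\Delta)$.

\emph{Statement 3.} For $i\le q$ we have $v_i=-u_i$, so
$\|v\|_0\le\|u\|_0+n-q$. Moreover,
$2^{n-q}\le\prod_{i=1}^nA_{ii}=|\det A_{\BC}|$.
\end{proof}

\begin{remark}
Theorem~\ref{main_th} contains \cite[Theorem~2]{GSMP} in full. Statements 1 and 3
are \eqref{old1} and \eqref{old3}. Statement 2 implies \eqref{old2}, because
$1<\log_2\sqrt{2e}$ and
$$
c-c_0=\frac12\cdot\log_2\frac{e}{2(e-\log_2e)}>0;
$$
the last inequality is just $e<2\log_2e$. For $m=0$, the last term of
\eqref{old2} is read as $0$, and \eqref{old2} coincides with Statement~1.
\end{remark}

\begin{remark}
Each fixed $x$ in \eqref{family} gives a linear bound. For example, $x=1/5$ gives
$$
\|u\|_0\le2.49\cdot m+1.16\cdot\log_2\Delta,
$$
in place of the bound $2.81\cdot m+1.18\cdot\log_2\Delta$ stated in
\cite[Remark~5]{GSMP}.
\end{remark}

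Finally, we pass to the standard form with a group constraint
\cite[Corollary~1]{GSMP}. The change of variables is the one used there.

\begin{corollary}\label{SF_cor}
Let $1\le m<n$ and $A\in\ZZ^{m\times n}$, and let $P=\binom AG$ be an $n\times n$
unimodular matrix. Let $S$ be a non-singular integer diagonal matrix of order
$n-m$, let $b\in\ZZ^m$ and $g\in\ZZ^{n-m}$, and put
$\Delta^*=\Delta(A)\cdot|\det S|$. Then every vertex $w$ of
$$
\conv\{x\in\ZZ^n_{\ge0}\colon Ax=b,\ Gx-g\in S\,\ZZ^{n-m}\}
$$
satisfies
\begin{enumerate}
\item $\|w\|_0\le m+\log_2\sqrt{\det(AA^\top)}+\log_2|\det S|$;
\item $\|w\|_0\le c_0\cdot m+\log_2\Delta^*+
\frac m2\cdot\log_2\bigl(1+\frac1m\log_2\Delta^*\bigr)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\hat A=P^{-1}\binom{\BZero}{S}$ and $\hat b=P^{-1}\binom bg$. The injective
affine map $y\mapsto\hat b-\hat Ay$ takes the integer solutions of
$\hat Ay\le\hat b$ onto the feasible points $x$. So $w$ is the slack vector of a
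vertex of $\PC_I(\hat A,\hat b)$, and $\hat A$ has $m$ more rows than columns.

By Jacobi's formula, the minor of $P^{-1}$ with the row set $\IC$ and the last
$n-m$ columns equals, up to sign, the $m\times m$ minor of $A$ with the columns
outside $\IC$. Hence $\Delta(\hat A)=\Delta^*$ and, by the Cauchy--Binet formula,
$\det(\hat A^\top\hat A)=(\det S)^2\cdot\det(AA^\top)$. It remains to apply
Theorem~\ref{main_th}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK}
A.~Akopyan, A.~Hubard, R.~Karasev,
Lower and upper bounds for the waists of different spaces,
\emph{Topol. Methods Nonlinear Anal.} 53 (2019), 457--490.

\bibitem{AAJO}
I.~Aliev, G.~Averkov, W.~Jones, T.~Oertel,
Optimal proximity bound and product function estimates in integer linear
programming, arXiv:2606.13579 (2026).

\bibitem{ADEOW}
I.~Aliev, J.~A.~De Loera, F.~Eisenbrand, T.~Oertel, R.~Weismantel,
The support of integer optimal solutions,
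\emph{SIAM J. Optim.} 28 (2018), 2152--2157.

\bibitem{ADOO}
I.~Aliev, J.~A.~De Loera, T.~Oertel, C.~O'Neill,
Sparse solutions of linear Diophantine equations, arXiv:1602.00344 (2016).

\bibitem{BJK}
S.~Berndt, K.~Jansen, K.-M.~Klein,
New bounds for the vertices of the integer hull,
\emph{Symposium on Simplicity in Algorithms}, SIAM, 2021, 25--36.

\bibitem{BV}
E.~Bombieri, J.~Vaaler,
On Siegel's lemma, \emph{Invent. Math.} 73 (1983), 11--32.

\bibitem{ES}
F.~Eisenbrand, G.~Shmonin,
Carath\'eodory bounds for integer cones,
\emph{Oper. Res. Lett.} 34 (2006), 564--568.

\bibitem{GSMP}
D.~Gribanov, I.~Shumilov, D.~Malyshev, P.~Pardalos,
On $\Delta$-modular integer linear problems in the canonical form and equivalent
problems, arXiv:2002.01307.

\bibitem{Karasev}
R.~Karasev,
Rogers's proof of Vaaler's theorem,
\emph{Discrete Math.} 349 (2026), 115088; arXiv:2505.16247.

\bibitem{KW}
S.~Kuhlmann, R.~Weismantel,
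A threshold number for the shortest vector problem in the infinity norm,
arXiv:2508.02249 (2025).

\bibitem{Rogers}
C.~A.~Rogers,
The packing of equal spheres,
\emph{Proc. London Math. Soc.} (3) 8 (1958), 609--620.

\bibitem{Schrijver}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, 1986.

\bibitem{Vaaler}
J.~D.~Vaaler,
A geometric inequality with applications to linear forms,
\emph{Pacific J. Math.} 83 (1979), 543--553.

\bibitem{Zw}
M.~Zwierzy\'nski,
A sharp surface-area extension of Vaaler's theorem, arXiv:2609.27798 (2026).

\end{thebibliography}

\end{document}
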